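# Event-by-event bounds on the tail of the two-particle source function in heavy-ion collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

Pion pair sources in simulated heavy-ion collisions are well fitted by Lévy distributions even in single events. The current explanation is a Lévy walk, in which heavy-tailed steps in the hadron gas add up to a power-law tail. In this paper we determine analytically which hadronic processes can produce such a tail. Four-momentum conservation gives a bound on the observable source that holds in every single event and does not contain the free paths of stable hadrons. If the collision rate is integrable in time and the decay widths are bounded below, then elastic scattering, resonance formation and decays give a source that falls faster than any power, however heavy-tailed the steps are. Exothermic collisions can create a power law, but in three-dimensional expansion its exponent is at least 2. Widths that vanish at threshold can give exponents in the Lévy range, and we calculate these exactly. We also bound the effect of event averaging. The tail results are asymptotic and do not contradict Lévy fits over a finite range. They show that, under the stated conditions, the fitted exponent is not a tail exponent.

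## 1. Introduction

Femtoscopy infers the geometry of particle emission in heavy-ion collisions from momentum correlations [1]. The quantity it reconstructs is the two-particle source function. For pions this function is not Gaussian, and measurements from the SPS to the LHC [2–4] describe it by a Lévy-stable distribution [5] with exponent $\alpha<2$. Since $\alpha$ has been proposed as a signal of critical behavior, it is important to know what ordinary hadronic dynamics does to the tail of the source.

Several origins of the non-Gaussian shape have been considered, including a broad spectrum of resonance lifetimes [6,7], anomalous diffusion [8], and averaging over events and directions [9]. Kincses, Stefaniak and Csanád [10] found Lévy shapes between 2 and 100 fm in individual EPOS events once hadronic rescattering was included. They concluded that event averaging is not the cause. They left open whether it explains the gap between their $\alpha\approx1.5$–$1.6$ and the measured $\alpha\approx1.2$. The analysis has since been extended to LHC energies [11], three dimensions [12,13], other hadrons [11,14] and the SMASH cascade [15]. Ref. [12] found a truncated power law in the step lengths of UrQMD and explained the source shape through the generalized central limit theorem. On the analytic side, Ref. [16] concluded that perfect-fluid hydrodynamics can carry a power-law tail but does not create one. For the relativistic hadronic stage, the evidence known to us is numerical.

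Here we treat that stage analytically, for a whole class of cascades. The idea has two non-relativistic precursors. One is the classical conservation of $\sum m|\boldsymbol x-\boldsymbol vt|^2$ in local elastic collisions (see, e.g., [17]). The other is the observation of Sinyukov, Akkelin and Hama [18] that, in an exact solution of the Boltzmann equation, collisions change the emission function but not the interferometry radii. Our bounds hold in relativistic kinematics, without any assumption of equilibrium, and with inelastic reactions and decays.

Section 2 specifies the cascades, and Section 3 defines the source and its tail exponent. Section 4 derives two kinematic lemmas. Section 5 contains the results and their proofs, and Section 6 concludes.

## 2. The cascade model

### 2.1. Hadronization

We use $\hbar=c=1$. *Primary* hadrons are created in a bounded space-time region with bounded total energy. There are finitely many species, with masses between $m_\pi$ and some $m_{\max}$. The number of hadrons present at any time is therefore bounded.

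We put the origin on the beam axis, early enough that all primaries start inside its forward light cone with

$$\tau\equiv\sqrt{t^2-\boldsymbol x^2}\ \ge\ \tau_0>0 .$$

The evolution is ordered in $\tau$. This is only a choice of coordinates and assumes nothing about the flow.

### 2.2. Rescattering and decays

An event is a finite set of straight *lines* joined at *vertices* that conserve four-momentum. A vertex is a decay or a binary collision, with at most $n$ outgoing hadrons. Final lines are stable hadrons. Mean fields, Coulomb forces, photons and leptons are left out.

Collisions may have a finite range $d$. We model this by letting each line be shifted parallel to itself, at fixed $\tau$, just before or after a collision. The shift is at most $d$ in the rest frame of the line. We assume that all hadrons stay in a cone $|\boldsymbol x|\le v_{\max}t$ with $v_{\max}<1$, which is automatic for $d=0$.

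The *ground mass* $\mu$ of a stable species is its mass. For an unstable species it is the smallest total mass of stable hadrons that its decay chains can reach. For a vertex $v$ we define

$$\Delta_v=\sum_{\rm in}\mu-\sum_{\rm out}\mu ,\tag{1}$$

and call it *exothermic* if $\Delta_v>0$. Decays, elastic collisions and formation reactions such as $\pi\pi\to\rho$ or $\pi N\to\Delta(1232)$ are not exothermic. An exothermic collision with only pions in the final state, such as $N\bar N\to5\pi$ or $K\bar K\to\pi\pi$, is called an *annihilation*.

### 2.3. Rates

We write $\langle\cdot\rangle$ for the average over hadron sampling and the cascade at one fixed hadronization hypersurface, so no initial geometries are mixed. Where stated, we use two conditions.

**(A) Bounded lifetimes.** Every unstable hadron decays at a rate of at least $\Gamma_0>0$ per unit proper time.

**(B) Dilution.** For every function $F\ge0$ of $\tau$ and of a line (its species, momentum and starting point),

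$$\Big\langle\sum_{\text{lines colliding in }d\tau}F\Big\rangle\le\nu(\tau)\,d\tau\,\Big\langle\sum_{\text{lines at }\tau}F\Big\rangle,\qquad \Omega\equiv\int_{\tau_0}^\infty\nu\,d\tau<\infty .\tag{2}$$

Condition (B) bounds the loss term of the kinetic equation and does not require molecular chaos. In a Boltzmann description with bounded $\sigma v_{\rm rel}$, three-dimensional expansion corresponds to $\nu\propto\tau^{-3}$. The condition also admits a rate $\propto\tau^{-1-\alpha}$. In that case the probability that a flight ends in a collision later than $\tau$ falls as $\tau^{-\alpha}$, as in a Lévy walk.

## 3. The two-particle source function

The pair source is the autocorrelation of the emission function $S(x,K)$ at equal momenta [1,10]. Because of the mass-shell condition, the correlation function depends on it only through $\boldsymbol\rho=\boldsymbol r-\boldsymbol\beta\,\Delta t$, where $\boldsymbol\beta$ is the pair velocity [1,12]. In the longitudinally co-moving system (LCMS), without final-state interactions,

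$$C(\boldsymbol q)=1+\int d^3\rho\,D(\boldsymbol\rho)\cos(\boldsymbol q\boldsymbol\rho),\qquad \boldsymbol\rho=\boldsymbol X_1-\boldsymbol X_2,\qquad \boldsymbol X=\boldsymbol x-\boldsymbol\beta t .\tag{3}$$

Here $\boldsymbol X_1$ and $\boldsymbol X_2$ are independent draws from the single-pion distribution. We take this distribution in a momentum bin, arbitrarily narrow, with $p_T$ bounded away from zero. The variable $\boldsymbol r_{LCMS}$ of Ref. [10] is different from $\boldsymbol\rho$: its transverse part is the difference of the freeze-out positions $\boldsymbol x_T$ themselves.

For a line with mass $m$ and four-momentum $p$, the quantity

$$b^2=(p\cdot x)^2/m^2-x\cdot x\tag{4}$$

is constant along the line. It is the squared distance of the hadron from the origin in its own rest frame. Evaluating it at LCMS time zero gives $b^2=(m_T/m)^2X_{\rm out}^2+X_{\rm side}^2+X_{\rm long}^2$, so

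$$|\boldsymbol X|\le b\le (m_T/m)\,|\boldsymbol X| .\tag{5}$$

We define the *tail exponent* of a random vector $Z$ as

$$\alpha_\infty(Z)=\sup\{s:\langle|Z|^s\rangle<\infty\}.$$

A Lévy distribution with $\alpha<2$ has $\alpha_\infty=\alpha$. The difference of two independent copies of $Z$ has the same finite moments as $Z$, by the triangle inequality and Fubini's theorem. Hence $\alpha_\infty(\boldsymbol\rho)=\alpha_\infty(b)$ in every bin, and it is enough to study $b$.

## 4. Analysis method

Let $\varepsilon=p\cdot x/\tau$ be the energy of a hadron in the frame with four-velocity $x/\tau$. Put $\gamma=\varepsilon/m$, $T=\varepsilon-m$ and $Q=m-\mu$. If $t^*$ is the proper time along the line, Eq. (4) gives

$$\varepsilon=m\sqrt{1+\frac{b^2}{\tau^2}},\qquad \tau\frac{d\varepsilon}{d\tau}=-T\Big(1+\frac m{T+m}\Big),\qquad \frac{d\tau}{dt^*}=\gamma .\tag{6}$$

For any set of lines at the same $\tau$ we define its *reach* $L$ by

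$$L=\tau\,\varphi(A),\qquad A=\sum_i(T_i+Q_i),\qquad \varphi(A)=\frac{\sqrt{A(A+2m_\pi)}}{m_\pi}.\tag{7}$$

The reach of a single line is denoted $L_i$. For a pion, $L_i=b_i$. The function $\varphi$ is increasing and concave, $\varphi^2$ is convex, and both vanish at zero. The reach is therefore subadditive, and

$$\Big(\sum_iL_i^2\Big)^{1/2}\le L\le\sum_iL_i .\tag{8}$$

**Lemma 1 (free flight).** *Between vertices,*

$$\frac{dL}{d\tau}\le\frac L\tau\sum_{i\ {\rm unstable}}\frac1{\gamma_i}.\tag{9}$$

*In particular, the reach of a set of stable hadrons never grows.*

*Proof.* If $A=0$, it stays zero, so let $A>0$. Since $m_i\ge m_\pi$ and $T_i\le A$, Eq. (6) gives

$$\tau\frac{dA}{d\tau}\le-\frac{A+2m_\pi}{A+m_\pi}\sum_iT_i .$$

We also have $d\ln\varphi/dA=(A+m_\pi)/[A(A+2m_\pi)]$. Therefore

$$\frac{d\ln L}{d\ln\tau}\le1-\frac{\sum_iT_i}{A}=\frac{\sum_iQ_i}{A}\le\sum_{Q_i>0}\frac{Q_i}{T_i+Q_i}.$$

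Finally $T_i=m_i(\gamma_i-1)\ge Q_i(\gamma_i-1)$, so each term is at most $1/\gamma_i$. ∎

**Lemma 2 (vertices).** *When the incoming lines of a vertex are replaced by the outgoing ones, the reach of any set containing them grows by at most $\xi_v$. For a decay $\xi_v=0$. For a collision,*

$$\xi_v=\tau_v\,\varphi\big(\max(\Delta_v,0)\big)+\frac d{m_\pi}\sum_{\rm in,\,out}m_i .\tag{10}$$

*Proof.* All lines at the vertex share the vector $x/\tau$, so $\sum\varepsilon_i$ is conserved and $A$ changes by $\Delta_v$. Subadditivity of $\varphi$ gives the first term.

A parallel shift changes $b_i$ by at most $d$. Equations (6) and (7) give $\partial L/\partial b_i=(m_i/m_\pi)\,v_i/v_\pi$, where $v_i=\sqrt{1-\gamma_i^{-2}}$ and $v_\pi$ is the speed of a pion with kinetic energy $A$. Since $T_i/m_i\le A/m_\pi$, we have $v_i\le v_\pi$. This gives the second term. ∎

To separate the mechanisms we apply the lemmas to four cases:

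- (a) elastic scattering of stable hadrons;
- (b) all non-exothermic collisions, and decays with bounded lifetimes;
- (c) case (b) together with exothermic collisions;
- (d) decays whose widths vanish at threshold.

## 5. Results and Discussion

### 5.1. A bound for every single event

The *ancestry* of a set of final pions consists of these pions and all lines and vertices from which one of them descends.

**Theorem 1.** *In every event, any set of final pions satisfies*

$$\Big(\sum b^2\Big)^{1/2}\le\Big(\sum_{\rm primaries}L_i+\sum_{\rm collisions}\xi_v\Big)\prod_{\rm resonances}\Big(1+\frac{t_r^*}{\tau_r}\Big).\tag{11}$$

*The sums and the product on the right run over the ancestry. Each $L_i$ is taken at creation. The unstable line $r$ starts at $\tau_r$ and lasts for a proper time $t_r^*$. Conditions (A) and (B) are not needed.*

*Proof.* Follow the reach $L(\tau)$ of the ancestor lines present at $\tau$. A new primary adds at most $L_i$. At a vertex of the ancestry all incoming lines are ancestors, and discarding the outgoing lines that are not ancestors can only lower $A$. By Lemma 2 the vertex adds at most $\xi_v$.

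By Lemma 1, each of these contributions is afterwards multiplied by at most $\exp\sum_r\int d\tau/(\gamma_r\tau)$. Along line $r$ we have $d\tau/\gamma_r=dt^*$ and $\tau\ge\tau_r+t^*$, so its integral is at most $\ln(1+t_r^*/\tau_r)$. After the last vertex, Eq. (8) gives $(\sum b^2)^{1/2}\le L$. ∎

The free paths of stable hadrons do not appear in Eq. (11). In case (a) with local collisions, the source is bounded by the hadronization data alone. For a pion gas the bound reads

$$b\le\sum_{\text{primary ancestors}}b_i ,\tag{12}$$

whatever the number and the times of the collisions.

The reason is kinematic. A hadron found at $x$ moves relative to the frame $x/\tau$ with a speed below $b/\tau$. Two hadrons that meet late therefore have almost equal velocities, and the small deflection cancels the long lever arm. The steps are strongly correlated, and a limit theorem for independent steps does not apply.

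For $d=0$ there is also an exact identity. By Eq. (6), $d[\tau^2(T+Q)]/d\tau=\tau(2Q+T^2/\varepsilon)$ along a line, and $\tau^2T\to mb^2/2$ on a final line. Summing over the event gives

$$\frac12\sum_{\rm final}mb^2=\sum_{\rm primaries}\tau_i^2(T_i+Q_i)+\sum_v\tau_v^2\Delta_v+\sum_{\rm lines}\int\Big(2Q+\frac{T^2}\varepsilon\Big)\tau\,d\tau .\tag{13}$$

For non-relativistic elastic collisions this reduces to the conservation law quoted in Section 1.

### 5.2. Rescattering with resonances

Repeated resonance formation could still build a power law out of the product in Eq. (11). The next theorem excludes this. Let $M_s=\langle\sum b^s\rangle$, summed over all final pions.

**Theorem 2.** *Assume (A) and (B), and let $s\ge1$.*

*(i) There is a constant $c$, depending only on $s$, $n$, $m_{\max}/m_\pi$ and $\Gamma_0\tau_0$, such that*

$$M_s\le c\,e^{(c-1)\Omega}\Big\langle\sum_{\rm primaries}L_i^s+\sum_{\rm collisions}\xi_v^s\Big\rangle .\tag{14}$$

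*In particular, $M_s$ is finite if $\langle\sum_{\rm exothermic}\tau_v^s\rangle$ is finite.*

*(ii) $M_s$ is infinite if $\langle\sum_{\rm annihilations}\tau_v^s\rangle$ is infinite.*

*(iii) The freeze-out points have a finite $s$-th moment if $\langle\sum_{\rm collisions}\tau_v^s\rangle$ is finite. If $M_s$ is finite but this sum diverges for the collisions that emit a pion into the bin, then $\langle|\boldsymbol x_T|^s\rangle=\infty$ in that bin.*

*Proof of (i).* Give stable hadrons rank $g=0$ and unstable ones rank $g=\lfloor m/m_\pi\rfloor\le G\equiv\lfloor m_{\max}/m_\pi\rfloor$. Decay products have lower rank than their parent. Let $Y_g$ be a sum of $g$ independent exponential variables of rate $\Gamma_0$, and let $w_g(\tau)$ be the mean of $(1+Y_g/\tau)^s$. This function increases with $g$ and does not increase with $\tau$. For $g\ge1$,

$$\tau^sw_g(\tau)=\int_0^\infty\Gamma_0e^{-\Gamma_0y}(\tau+y)^s\,w_{g-1}(\tau+y)\,dy .$$

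Differentiating and integrating by parts gives

$$w_g'+s\,w_g/\tau=\Gamma_0(w_g-w_{g-1}).\tag{15}$$

Put $\kappa=\max(1,n^{1-s/2})$. By Eq. (8) and the comparison of norms in $\mathbb R^n$, the outgoing lines of any vertex satisfy $\sum L_i^s\le\kappa L_{\rm out}^s$, where $L_{\rm out}$ is their joint reach. Define

$$V(\tau)=\sum_{\text{lines at }\tau}V_i,\qquad V_i=\kappa^{g_i}w_{g_i}(\tau)L_i^s .$$

The weights lie between 1 and $B=\kappa^Gw_G(\tau_0)$. The energies $\varepsilon_i$ are bounded, so $V$ is bounded on bounded intervals of $\tau$. It changes in three ways.

*Flights and decays.* For a stable line, $V_i$ does not grow, by Lemma 1. For an unstable line, Lemma 1 gives $dL_i/dt^*\le L_i/\tau$, and $dw_g/dt^*=\gamma w_g'\le w_g'$. With Eq. (15),

$$dV_i/dt^*\le\Gamma_0\,\kappa^g(w_g-w_{g-1})L_i^s .$$

By Lemma 2, a decay replaces $V_i$ by at most $\kappa^gw_{g-1}L_i^s$. It thus lowers $V$ by at least $\kappa^g(w_g-w_{g-1})L_i^s$, and it occurs at a rate of at least $\Gamma_0$. Flights and decays together do not increase $\langle V\rangle$.

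*Collisions.* By Lemma 2, the outgoing lines contribute at most

$$B\kappa\,(L_1+L_2+\xi_v)^s\le c\,(V_1+V_2+\xi_v^s),\qquad c=3^{s-1}\kappa B .$$

So $V$ grows by at most $(c-1)(V_1+V_2)+c\,\xi_v^s$.

*Primaries.* Each adds at most $BL_i^s\le cL_i^s$.

Applying (B) with $F=V_i$, we obtain

$$\langle V(\tau)\rangle\le c\,\Big\langle\sum_{\rm primaries}L_i^s+\sum_{\rm collisions}\xi_v^s\Big\rangle+(c-1)\int_{\tau_0}^\tau\nu\,\langle V\rangle\,d\tau' .$$

After the last vertex of an event, $V\ge\sum b^s$. Grönwall's inequality and Fatou's lemma give Eq. (14). The sum over primaries is bounded, and by (B) the mean number of collisions is finite. Only the first term of Eq. (10) can therefore make the right-hand side diverge.

*Proof of (ii).* Let $F\ge0$ be a bounded function of a pion line, and let $U(\tau)$ be its mean sum over the pion lines present at $\tau$. Pion lines end only in collisions, so by (B) the loss rate of $U$ is at most $\nu U$. Integrating gives

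$$\Big\langle\sum_{\text{final pions}}F\Big\rangle\ge e^{-\Omega}\Big\langle\sum_{\text{all pion lines}}F\Big\rangle .\tag{16}$$

Monotone convergence extends this to unbounded $F$.

Let $\Delta_0$ be the smallest positive value of $\Delta_v$. An annihilation produces at least one pion with $T\ge\Delta_0/n$. After its shift, this pion has $b\ge\tau_v\varphi(\Delta_0/n)-d$. Equation (16) with $F=b^s$ proves the claim.

*Proof of (iii).* A freeze-out point is reached from a hadronization point, or from the start of a line leaving a collision, by at most $G$ resonance flights. The coordinates of that starting point are at most a constant times $\tau$. Four-velocities are bounded, the flight times have all moments by (A), and each line has at most $n^G$ final decay products. This proves the first claim.

For the second, $x_{\rm out}=X_{\rm out}+\beta t$ with $t\ge\tau$, so $|\boldsymbol x_T|\ge\beta\tau-b$ at the starting point of a pion line. The speed $\beta$ is bounded below in the bin. Apply Eq. (16) with $F$ equal to the $s$-th power of the starting $\tau$ for pions in the bin, and zero otherwise. ∎

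**Corollary.** *Assume (A) and (B).*

1. *In case (b), $\alpha_\infty(\boldsymbol\rho)=\infty$. The probability of $|\boldsymbol\rho|>r$ falls faster than any power of $r$.*
2. *In case (b), suppose $\nu\propto\tau^{-1-\alpha}$ with $1<\alpha<2$, and that collisions feed the bin at a rate of the same order. Then $\alpha_\infty(\boldsymbol r_{LCMS})=\alpha$, although $\alpha_\infty(\boldsymbol\rho)=\infty$.*
3. *In case (c) with $\nu=O(\tau^{-3})$, both $\boldsymbol\rho$ and $\boldsymbol r_{LCMS}$ have $\alpha_\infty\ge2$. If the annihilation rate is also bounded below by a positive multiple of $\tau^{-3}$ at late times, the momentum-integrated distribution of $b$ has $\alpha_\infty=2$ exactly.*

*Proof.* By (B), $\langle\sum_{\rm collisions}\tau_v^s\rangle$ is at most a constant times $\int\tau^s\nu\,d\tau$. Statement 1 follows from (i) and Markov's inequality. Statement 2 follows from (i) and (iii). For statement 3, the integral converges for $s<2$, so (i) and (iii) apply. The annihilation sum diverges at $s=2$, so (ii) applies. ∎

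Statement 2 shows that a Lévy tail in the variable of Ref. [10] need not be present in the source of Eq. (3). The lower bound in statement 3 holds for any pair variable that is linear in the freeze-out points with bounded coefficients. It therefore also covers the finite relative-momentum windows used in Refs. [13–15].

The constant $c$ does not depend on the multiplicity, but it can be large. In simple cases the bound is much tighter. In a pion gas with local elastic collisions, a collision raises $\sum b^2$ by at most $2b_1b_2\le b_1^2+b_2^2$. For any $\tau_1$ after hadronization, the same Grönwall argument gives

$$M_2\le\Big\langle\sum b^2\Big\rangle_{\tau_1}\exp\int_{\tau_1}^\infty\nu\,d\tau .\tag{17}$$

If this integral is 0.05, all later collisions raise $M_2$ by less than 5.2%, however long the flights are.

### 5.3. Widths that vanish at threshold

Transport codes commonly give a resonance of mass $m$ the mean lifetime $1/\Gamma(m)$ [19,20]. This violates (A) at the lowest threshold. The divergence of the lifetime is known, and it has been criticized because the physical time delay does not share it [21,22]. We now calculate the tail it produces.

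Consider pions in the bin that come from a two-body decay with rest-frame momentum $k\le k_{\max}$ and orbital angular momentum $l\ge1$. Let the total width be continuous and positive for $k>0$, with $\Gamma\sim\Gamma_1k^{2l+1}$ as $k\to0$. Let the density of $k$ among these pions be $f(k)\sim f_0k^{a-1}$, with $f_0,a>0$.

**Theorem 3.** *If the parents start in a bounded region and there is no further rescattering, then as $r\to\infty$*

$$P(b>r)\sim\frac{f_0}{2l}\,\Gamma_E\!\Big(\frac a{2l}\Big)\,(\Gamma_1m_\pi r)^{-a/(2l)},\tag{18}$$

*where $\Gamma_E$ is Euler's gamma function. The tail exponents are*

$$\alpha_\infty(\boldsymbol\rho)=\frac a{2l},\qquad \alpha_\infty(\boldsymbol r_{LCMS})=\frac a{2l+1}.\tag{19}$$

*Proof.* Let $h$ be continuous and positive on $(0,k_{\max}]$, with $h\sim h_0k^j$ as $k\to0$ and $j>0$. As $y\to\infty$,

$$\int f(k)\,e^{-yh(k)}dk\sim\frac{f_0}j\,\Gamma_E\!\Big(\frac aj\Big)(h_0y)^{-a/j}.\tag{20}$$

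Indeed, the region $k>k_1$ is exponentially small for any $k_1>0$. Below $k_1$, the ratios of $f$ and $h$ to their limiting forms tend to 1 as $k_1\to0$.

The decay occurs at $x=x_0+t^*u_R$, where $u_R$ is the four-velocity of the parent. Given all momenta, $t^*$ is exponential with rate $\Gamma(k)$. In the rest frame of the pion, the spatial part of $u_R$ has length $k/m_\pi$. Hence $b$ differs from $kt^*/m_\pi$ by a bounded amount. Equation (20) with $h=m_\pi\Gamma/k$ gives Eq. (18).

With $h=\Gamma$, Eq. (20) shows that $t^*$ has tail exponent $a/(2l+1)$, and that this tail comes from arbitrarily small $k$. There $u_R$ is close to the four-velocity of the pion, so its transverse part is bounded away from zero. All components of $u_R$ are bounded above. Thus $x$ and $\boldsymbol x_T$ have the tail exponent of $t^*$. ∎

The value of $a$ depends on how the resonance is made. We take the remaining production and acceptance factors to be smooth and non-zero at threshold. If the mass is drawn from a spectral function with the running width, then $f\,dk\propto\Gamma\,dm\propto k^{2l+2}dk$, so $a=2l+3$. If the resonance is formed from its decay channel with a Breit–Wigner cross section $\sigma\propto\Gamma^2/k^2$, then $f\propto k^2v_{\rm rel}\sigma\propto k^{4l+3}$, so $a=4l+4$. Table 1 lists the resulting exponents.

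**Table 1.** Tail exponents from Eq. (19).

| $l$ | Example | Spectral function: $\boldsymbol\rho$ | Spectral function: $\boldsymbol r_{LCMS}$ | Formation: $\boldsymbol\rho$ | Formation: $\boldsymbol r_{LCMS}$ |
|---|---|---|---|---|---|
| 1 | $\rho(770)$, $\Delta(1232)$ | 5/2 | 5/3 | 4 | 8/3 |
| 2 | $f_2(1270)$, $N(1520)$ | 7/4 | 7/5 | 3 | 12/5 |
| 3 | $N(1680)$ | 3/2 | 9/7 | 8/3 | 16/7 |

A cascade can thus have a tail exponent in the Lévy range, so condition (A) cannot be dropped from Theorem 2. Such an exponent reflects the lifetime prescription. Whether it is visible below 100 fm depends on $f_0$, which we have not evaluated for any code.

### 5.4. Event averaging

We now return to the question left open in Ref. [10]. Following that paper, we describe each event by a Lévy source with parameters $R$ and $\alpha$. A bar denotes the average over events, and $\sigma_R$ and $\sigma_\alpha$ are the standard deviations. The averaged correlation term is $H(q)=\overline{\exp[-(qR)^\alpha]}$.

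**Proposition.** *If $1\le\alpha\le2$ and $R\ge R_{\min}$ in all events, then for every $q$*

$$\Big|H(q)-e^{-(q\bar R)^{\bar\alpha}}\Big|\le0.84\,\frac{\sigma_R^2}{R_{\min}^2}+0.37\,\frac{\sigma_R\sigma_\alpha}{R_{\min}}+0.22\,\sigma_\alpha^2 .\tag{21}$$

The proof is in Appendix A. All twenty bins of Ref. [10] that include decay pions have $\sigma_R/\bar R<0.069$, $\sigma_\alpha\le0.074$ and $\bar\alpha\ge1.505$. We weight events equally and assume $R_{\min}=0.7\bar R$, which is more than four standard deviations below the mean. The right-hand side of Eq. (21) is then below 0.013.

Choose $q_1$ and $q_2$ so that $(q\bar R)^{\bar\alpha}$ equals $1/4$ and $3/2$. The exponent read off between these two points obeys

$$\frac{\ln[\ln H(q_2)/\ln H(q_1)]}{\ln(q_2/q_1)}\ \ge\ \frac{\bar\alpha}{\ln6}\,\ln\frac{\ln(e^{-3/2}+0.013)}{\ln(e^{-1/4}-0.013)}\ >\ 0.94\,\bar\alpha\ >\ 1.41 .\tag{22}$$

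For a Lévy correlation function the left-hand side equals its $\alpha$. Under these assumptions and at fixed intercept, no distribution with the published variances turns the EPOS sources into the measured $\alpha\approx1.2$ [2].

### 5.5. The meaning of the fitted exponent

Our results do not say that rescattering leaves the source Gaussian, and they do not predict the exponent fitted between 2 and 100 fm. A light-tailed source can look Lévy-like over a finite range. For example, a two-sided exponential source of scale $R_0$ along one axis gives $C-1=(1+q^2R_0^2)^{-2}$. Its local exponent, $d\ln[-\ln(C-1)]/d\ln q$, equals $4(1-e^{-1/2})\approx1.57$ where $C-1=1/e$.

What distinguishes such a source from a stable one is that the local exponent depends on $q$. If the variance is finite and non-zero, as in case (b), then $C$ is twice continuously differentiable and the local exponent tends to 2 as $q\to0$.

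Theorem 1 is also consistent with the species dependence seen in EPOS. The ordering of exponents by cross section, expected from elastic anomalous diffusion [8], was not found for pions and kaons [11,14]. Protons, which have hardly any parents with decay lengths of 10–100 fm, are closer to Gaussian [14].

## 6. Summary and Conclusions

We derived a bound on the observable pion source that holds in every event of a relativistic hadronic cascade. It contains resonance lifetimes, the interaction range and the times of exothermic collisions, but not the free paths of stable hadrons.

For a diluting gas with bounded lifetimes, non-exothermic collisions and decays produce no power-law tail in the observable source. This is so even when the steps and the freeze-out positions have Lévy tails. With exothermic collisions and three-dimensional dilution, the tail exponent is at least 2, and annihilation can attain this value. Exponents below 2 do arise from widths that vanish at threshold, and they are given by Eq. (19). Under the assumptions of Section 5.4, event averaging lowers the EPOS exponent by less than 6%.

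Under conditions (A) and (B) with three-dimensional dilution, the Lévy shape of single events is therefore a finite-range description and not a stable limit law. We have not verified these conditions for a particular event generator. Long-range Coulomb forces, and the calculation of the fitted exponent itself, remain open.

## Appendix A

We prove Eq. (21). Let $z=(qR)^\alpha$ and $E=e^{-z}$. Then

$$R^2\,\partial_R^2E=\alpha z(\alpha z-\alpha+1)e^{-z},$$

$$R\,\partial_R\partial_\alpha E=z\,[(z-1)\ln z-1]\,e^{-z},$$

$$\alpha^2\,\partial_\alpha^2E=z(z-1)(\ln z)^2e^{-z}.$$

For $1\le\alpha\le2$ and $z>0$, the moduli of the right-hand sides are below 1.67, 0.37 and 0.44, respectively. The first is largest at $\alpha=2$ and $z=(5+\sqrt{17})/4$, the second at $z=1$, and the third at $z\approx0.087$.

Expand $E$ about $(\bar R,\bar\alpha)$ to first order, with the Lagrange remainder. The region $R\ge R_{\min}$, $1\le\alpha\le2$ is convex, so the three bounds apply to the remainder. The linear terms average to zero. The Cauchy–Schwarz inequality for the mixed term then gives Eq. (21). ∎
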